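# Stable Densities of Irrational Index, and Skewed Stable Densities of Index One, are Differentially Transcendental

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which stable densities satisfy an algebraic differential equation. For rational index the densities are known to solve linear equations, with the possible exception of the skewed laws of index one. We show that there are no other cases. If the index is irrational, or if it equals one and the law is skewed, the density satisfies no algebraic differential equation. In particular the Landau density cannot be built from elementary, hypergeometric, Meijer $G$-, Lambert, elliptic or Painlevé functions. The conclusion persists when the coefficients of the equation are analytic functions of lower order of growth than the density. As a consequence the exceptional densities, taken one for each irrational index and one for each nonzero skewness at index one, are algebraically independent together with all their derivatives.

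*AMS subject classifications:* Primary 60E07; secondary 12H05, 33E20, 34M40.

*Keywords:* differential transcendence, Landau distribution, stable density, Stokes phenomenon, Wright function.

## 1. Introduction

Let $X$ denote a nondegenerate stable random variable of index $0<\alpha\le 2$. When $\alpha\ne1$, an affine change of variable gives
$$
\mathbb E[e^{i\xi X}]=\exp\left(-|\xi|^\alpha e^{-i\pi\alpha(\rho-1/2)\operatorname{sgn}\xi}\right),
$$
where $\rho=\mathbb P(X>0)$ lies in $[0,1]$ for $\alpha<1$ and in $[1-1/\alpha,1/\alpha]$ for $\alpha>1$. We write $f_{\alpha,\rho}$ for the density. When $\alpha=1$ the standard form is
$$
\mathbb E[e^{i\xi X}]=\exp\left(-|\xi|-\tfrac{2i\beta}{\pi}\,\xi\log|\xi|\right),\qquad -1\le\beta\le1,
$$
and we write $f_{1,\beta}$ for the density. The case $\beta=0$ is the Cauchy law. The case $\beta=1$ is, up to location and scale, the energy loss distribution of Landau [8].

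The Gaussian, Cauchy and Lévy densities are elementary. For rational $\alpha\neq1$, the densities can be written with hypergeometric functions or Meijer $G$-functions; see Hoffmann-Jørgensen [5], Zolotarev [18] and Penson and Górska [12]. For general $\alpha\ne1$, Schneider [14] expressed them as Fox $H$-functions, that is, as Mellin–Barnes integrals. These results leave two families for which no formula in terms of solutions of differential equations has been found: the laws of irrational index, and the laws with $\alpha=1$ and $\beta\neq0$. The lack of closed forms is a standard remark in accounts of stable laws [11, 17], but we know of no proof that such formulas are impossible for these two families. We supply one here.

Our work has two parts. For index one, we show that an equation for the density would have affine spaces of solutions of arbitrarily large dimension. For irrational index, we first reduce to an equation with constant coefficients and then compare two incommensurable rates of growth. Both parts rest on one lemma about exponentially small terms.

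### 1.1. Preliminaries

Let $\mathcal R$ be a ring of holomorphic functions on a connected domain, closed under differentiation. A function $g$ is *differentially algebraic over* $\mathcal R$ if
$$
P[g]:=P(g,g',\dots,g^{(n)})=0
$$
for some nonzero polynomial $P$ with coefficients in $\mathcal R$. Equivalently, $g$ and its derivatives generate a field of finite transcendence degree over the fraction field of $\mathcal R$. Sums of such functions are therefore of the same kind. When no ring is named, $\mathcal R=\mathbb C[x]$.

The differentially algebraic functions are closed under arithmetic operations, composition, inversion, differentiation and integration; see Rubel [13]. They include all the special functions listed in the abstract. The classical function outside this class is $\Gamma$, by the theorem of Hölder [6]. Bank and Kaufman [2] extended that theorem to coefficients of slow growth.

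For $0<\gamma<1$, set $\kappa=1/(1-\gamma)$ and
$$
U(w)=\int_0^\infty e^{-wt^\gamma-t}\,dt=\sum_{n\ge0}\frac{\Gamma(1+\gamma n)}{n!}(-w)^n .
\tag{1.1}
$$
This is an entire function of order $\kappa$. For real $s$ and $\delta$, put
$$
U_s(z)=U(e^{i\pi s}z),\qquad G_\delta=U_{-\delta}-U_{\delta}.
$$
The classical series for stable densities [17, Section 2.4] then read, for $x>0$,
$$
2\pi i\,x f_{\alpha,\rho}(x)=G_\delta(z),\qquad
(\gamma,\delta,z)=\begin{cases}(\alpha,\ \alpha\rho,\ x^{-\alpha}),&\alpha<1,\\[2pt] (1/\alpha,\ \rho,\ x),&\alpha>1.\end{cases}
\tag{1.2}
$$
Whenever $\rho>0$ we have $0<\delta\le\gamma$. The negative half-line is covered by $f_{\alpha,\rho}(-x)=f_{\alpha,1-\rho}(x)$.

### 1.2. Goals and outline

The closed form question can now be stated precisely.

> For which parameters is a stable density differentially algebraic?

Theorem 5.1 gives the answer: exactly when $\alpha$ is rational and the law is not a skewed law of index one. Theorem 5.2 shows that the remaining densities are also independent of one another. A classification of the same type, for Laplace transforms of reflected Brownian motion in a wedge, was obtained by Bousquet-Mélou et al. [3] using the Galois theory of difference equations.

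Section 2 contains the lemma on exponentially small terms. Section 3 treats index one and Section 4 treats irrational index. In both sections the coefficients may be transcendental functions, which is needed for the independence theorem. Section 5 recalls the rational case and assembles the results. The facts quoted from complex analysis are stated in the Appendix.

**Remark 1.1.** Two of the ideas used below are classical. The principle that a Stokes phenomenon preserves differential equations belongs to the summability theory of Écalle and Ramis; see Martinet and Ramis [10]. Lemma 2.2 is an elementary form of it that requires no asymptotic expansions. The idea that linearizing an equation restricts the divergence of its formal solutions comes from Maillet's theorem, as refined by Malgrange [9] and Sibuya [15]. We use it in the last step of Theorem 4.1.

## 2. Wide sectors and exponentially small terms

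Call a sector
$$
\Sigma=\{u:\ |u|>R,\ \theta_1<\arg u<\theta_2\}
$$
*wide* if $-\pi<\theta_1<0<\theta_2<\pi$ and $\theta_2-\theta_1>\pi$. A holomorphic function $F$ on $\Sigma$ is *tame* if, on each closed subsector, $F(u)=O(\exp|u|^\nu)$ as $u\to\infty$ for some $\nu<1$. The tame functions form an algebra. By Cauchy's estimates this algebra is closed under $u\,d/du$.

The first lemma is a variant of the uniqueness theorems of Watson and Carlson.

**Lemma 2.1.** *If $F$ is tame on a wide sector, and $F(u)=O(e^{-cu})$ as $u\to+\infty$ for some $c>0$, then $F\equiv0$.*

*Proof.* Pass to a closed subsector of opening greater than $\pi$, whose angles we again call $\theta_1,\theta_2$. Let $\nu$ be an exponent for $F$ on it, and choose $\nu<\nu'<1$. Shrink the sector further so that $\pi<\theta_2-\theta_1<\pi/\nu'$. Multiplying $F$ by $\exp(-(e^{-i\theta_0}u)^{\nu'})$, where $\theta_0=(\theta_1+\theta_2)/2$, we may assume that $F$ is bounded.

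The function
$$
F(u)\exp\left(cu\,e^{i(\pi/2-\theta_2)}\right)
$$
is bounded on the rays $\arg u=0$ and $\arg u=\theta_2$. Since $\theta_2<\pi$, Property 6.1(i) shows that it is bounded between them. Hence
$$
F(u)=O\left(e^{-c|u|\sin(\theta_2-\arg u)}\right),\qquad 0\le\arg u\le\theta_2 .
$$

Choose $\theta_*\in(\theta_1+\pi,\theta_2)$. Translate the half-plane $\theta_*-\pi\le\arg u\le\theta_*$ along its inner normal until it lies in the sector. On the resulting half-plane $F$ is bounded, and it decays exponentially along one half of the boundary. Property 6.1(ii) gives $F\equiv0$. ∎

**Lemma 2.2.** *Let $\Sigma$ be wide, and let $P$ be a differential polynomial in $u\,d/du$ with tame coefficients. Suppose that $B$ and $e^u\Psi$ are tame. If*
$$
P[B+\lambda\Psi]=0
$$
*holds for one value $\lambda=\lambda_0\neq0$, then it holds for every $\lambda\in\mathbb C$.*

*Proof.* Each derivative of $\Psi$ is $e^{-u}$ times a tame function. Therefore
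$$
P[B+\lambda\Psi]=\sum_{m=0}^M\lambda^m e^{-mu}F_m,
$$
where the $F_m$ are tame and do not depend on $\lambda$. Suppose that they are not all zero, and let $m$ be the least index with $F_m\not\equiv0$. Taking $\lambda=\lambda_0$ gives
$$
F_m=-\sum_{j>m}\lambda_0^{\,j-m}e^{-(j-m)u}F_j=O(e^{-u/2}),\qquad u\to+\infty .
$$
This contradicts Lemma 2.1. ∎

## 3. Skewed laws of index one

Since $f_{1,-\beta}(x)=f_{1,\beta}(-x)$, it suffices to take $0<\beta\le1$. With $b=2\beta/\pi$ we have
$$
f_{1,\beta}(x)=b^{-1}\phi_\beta(x/b-\log b),
\tag{3.1}
$$
where $\phi_\beta$ is the density with characteristic function $\exp(-\frac{\pi}{2\beta}|\xi|-i\xi\log|\xi|)$. Define the entire functions
$$
E(x)=\int_0^\infty e^{-xt}\,t^{-t}\,dt,\qquad \Lambda(x)=E(x-i\pi)-E(x+i\pi).
$$

**Proposition 3.1.** *These functions have the following properties.*

(i) *$|E(x)|\le\exp(e^{-\operatorname{Re}x})$ for all $x$. If $|\operatorname{Im}x|>\pi/2$, then $|E(x)|\le(|\operatorname{Im}x|-\pi/2)^{-1}$.*

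(ii) *With $\tau=\pi(1+\beta)/(2\beta)\ge\pi$,*
$$
2\pi i\,\phi_\beta(x)=E(x-i\tau)-E(x+i\tau).
$$

(iii) *Put $u=e^{-x-1}$, so that $\arg u=-\operatorname{Im}x$. Then $e^u\Lambda(x)=O(|u|)$ as $u\to\infty$ in each closed subsector of $|\arg u|<\pi$.*

*Proof.* For real $x$ we have $-(x-1)t-t\log t\le e^{-x}$ for all $t>0$. Integrating against $e^{-t}dt$ gives the first bound in (i).

Now let $\operatorname{Im}x<-\pi/2$. For $t=Re^{i\varphi}$ with $0\le\varphi\le\pi/2$,
$$
\operatorname{Re}(-xt-t\log t)=-R\left[(\operatorname{Re}x+\log R)\cos\varphi+(|\operatorname{Im}x|-\varphi)\sin\varphi\right].
$$
The path may therefore be turned onto the imaginary axis, which gives
$$
E(x)=i\int_0^\infty\exp\left(-irx-ir\log r+\tfrac{\pi}{2}r\right)dr .
\tag{3.2}
$$
The second bound in (i) follows from (3.2) and complex conjugation. For real $x$, evaluating (3.2) at $x-i\tau$ and using Fourier inversion gives $\pi\phi_\beta(x)=\operatorname{Im}E(x-i\tau)$. This is (ii).

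For (iii), first take $x$ real. Let $H$ be the Hankel contour along the two sides of the negative axis. The substitution $s=uv$ gives
$$
\Lambda(x)=\int_H e^{xs+s\log s}\,ds=u\int_H e^{-up(v)}\,dv,\qquad p(v)=v-v\log v .
$$
As in Zolotarev's integral representation [17, Section 2.2], deform $H$ into the curve
$$
v=e^{1-\theta\cot\theta+i\theta},\qquad|\theta|<\pi.
$$
The connecting arcs contribute nothing in the limit, because on them $\arg v\to\pm\pi$ and $\operatorname{Re}p(v)\sim|v|\log|v|$. On the curve,
$$
p(v)=\frac{\theta}{\sin\theta}\,e^{1-\theta\cot\theta}.
$$
This increases from $1$ to $\infty$ with $|\theta|$, since its logarithmic derivative on $(0,\pi)$ is $(\sin^2\theta-2\theta\sin\theta\cos\theta+\theta^2)/(\theta\sin^2\theta)>0$.

For $t>0$, let $v_+(t)$ and $v_-(t)$ be the points with $p(v)=1+t$ on the upper and lower halves of the curve. Both tend to $1$ as $t\to0$. Integration by parts gives
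$$
e^u\Lambda(x)=u^2\int_0^\infty e^{-ut}\left(v_+(t)-v_-(t)\right)dt .
\tag{3.3}
$$
The quantity $w=\log v_\pm-1$ solves $we^w=-(1+t)/e$. By Property 6.2, $v_\pm$ extend holomorphically to $|\arg t|<\pi$. Moreover $|v_\pm|\le\max(e^2,|1+t|)$, because $v_\pm w=-(1+t)$, and $|w|>1$ whenever $|v_\pm|>e^2$.

We may thus continue (3.3) to $|\arg u|<\pi$ by integrating along the ray $\arg t=-\tfrac12\arg u$. The integral is then $O(1/|u|)$ on closed subsectors, which proves (iii). ∎

Let $\mathcal A$ be the ring of functions $a$ that are holomorphic in the upper half-plane and satisfy the following condition. On each half-strip $\{\operatorname{Re}x\le0,\ c_1\le\operatorname{Im}x\le c_2\}$ with $0<c_1<c_2$, there is some $\nu<1$ such that
$$
a(x)=O\left(\exp(e^{-\nu\operatorname{Re}x})\right).
$$
This ring is closed under differentiation. It contains $\log x$, all powers $x^c$ with $c$ real, all entire functions of finite order, and their compositions with these powers.

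**Theorem 3.1.** *For $0<\beta\le1$, the density $\phi_\beta$ is not differentially algebraic over $\mathcal A$.*

*Proof.* Suppose that $g=2\pi i\,\phi_\beta$ satisfies $P[g]=0$, where $P$ has order at most $n$ and coefficients in $\mathcal A$. We show that $P=0$. For $k\ge0$, set
$$
E_k(x)=E(x-i\tau-2\pi ik),\qquad \Psi_k=E_{k+1}-E_k .
$$
We claim that, for every $k\geq0$,
$$
P[g+\mu_0\Psi_0+\dots+\mu_k\Psi_k]=0\qquad\text{for all }\mu_0,\dots,\mu_k\in\mathbb C .
\tag{3.4}
$$

We argue by induction. Assume that $h=g+\sum_{j<k}\mu_j\Psi_j$ is a solution; for $k=0$ this is the hypothesis. By Proposition 3.1(ii),
$$
h=\sum_{j\le k}c_jE_j-E(x+i\tau),
$$
where $c_k=1$ if $k=0$, and $c_k=\mu_{k-1}$ otherwise. Suppose first that $c_k\ne0$. Write $h=B-c_k\Psi_k$, where
$$
B=\sum_{j<k}c_jE_j+c_kE_{k+1}-E(x+i\tau).
$$
Put $y=x-i\tau-(2k+1)\pi i$ and $u=e^{-y-1}$. Then $\Psi_k(x)=\Lambda(y)$ and $d/dx=-u\,d/du$. Consider the wide sector $-\pi/2<\arg u<3\pi/4$, which corresponds to $-3\pi/4<\operatorname{Im}y<\pi/2$. On it the hypotheses of Lemma 2.2 hold, for the following reasons.

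- The coefficients of $P$ are tame, since $\operatorname{Im}x>\tau$ there.
- The function $e^u\Psi_k$ is tame by Proposition 3.1(iii).
- The term $E_{k+1}(x)=E(y-i\pi)$ has an argument with imaginary part less than $-\pi/2$. In every other term of $B$, the argument of $E$ has imaginary part greater than $2\pi$. So $B$ is bounded on closed subsectors by Proposition 3.1(i).

Lemma 2.2, with $\lambda_0=-c_k$, shows that $P[h+\mu_k\Psi_k]=0$ for every $\mu_k$. By analytic continuation this holds throughout the upper half-plane. The restriction $\mu_{k-1}\neq0$ is removed by continuity, and (3.4) follows.

Next,
$$
\Psi_k(x)=2i\int_0^\infty e^{-xt}\,t^{-t}\,e^{i(\tau+(2k+1)\pi)t}\sin(\pi t)\,dt .
$$
By uniqueness of Laplace transforms, $\Psi_0,\dots,\Psi_n$ are linearly independent. Their Wronskian is therefore nonzero outside a discrete set. Fix $x$ outside that set. As $(\mu_0,\dots,\mu_n)$ varies, the derivatives of orders $0,\dots,n$ of $g+\sum_j\mu_j\Psi_j$ at $x$ take every value in $\mathbb C^{n+1}$. By (3.4), all coefficients of $P$ vanish at $x$. Hence $P=0$. ∎

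**Remark 3.1.** The condition $\nu<1$ cannot be relaxed to $\nu\le1$. By Proposition 3.1, the density $\phi_\beta$ itself satisfies the bound with $\nu=1$.

### 3.1. Example: the Landau density

For $\beta=1$ we obtain
$$
\phi_1(x)=\frac1\pi\int_0^\infty e^{-xt}\,t^{-t}\sin(\pi t)\,dt .
$$
By Theorem 3.1, this function satisfies no algebraic differential equation even if the coefficients involve $\Gamma$, $\zeta$, Mittag-Leffler functions or Wright functions. Each of these is a quotient of entire functions of finite order.

## 4. Irrational index

Fix $0<\gamma<1$, and write $D=z\,d/dz$ and $h=(1-\gamma)/2$. Thus $\kappa h=1/2$. We first record the behaviour of $U$ at infinity.

**Proposition 4.1.** *On each closed subsector of $|\arg w|<\pi(1+\gamma)/2$, the function $U$ is bounded. There it has an expansion in powers of $w^{-1/\gamma}$ of Gevrey order $1/\gamma-1$, in the sense of Property 6.4.*

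*Proof.* Turn the path in (1.1) to a ray $\arg t=\varphi$ with $|\varphi|\le\pi/2-\varepsilon$ and $|\arg w+\gamma\varphi|\le\pi/2-\varepsilon$. Here $\varepsilon>0$ depends only on the subsector. This shows that $U$ is bounded.

For $\operatorname{Re}t\ge0$, the Taylor remainder of $e^{-t}$ after $N$ terms is at most $|t|^N/N!$ in modulus. Hence
$$
\left|U(w)-\sum_{n<N}\frac{(-1)^n\,\Gamma\!\left(\frac{n+1}{\gamma}\right)}{\gamma\,n!}\,w^{-(n+1)/\gamma}\right|
\le\frac{\Gamma\!\left(\frac{N+1}{\gamma}\right)}{\gamma\,N!}\,(|w|\sin\varepsilon)^{-(N+1)/\gamma}.
$$
Stirling's formula gives the Gevrey order. ∎

Let $\mathcal B_\kappa$ be the ring of functions $a$ with the following two properties. First, $a$ is holomorphic on the part $|z|>R$ of the Riemann surface of $\log z$, for some $R$. Second, on each sector of finite opening, $a(z)=O(\exp|z|^{\kappa'})$ as $z\to\infty$ for some $\kappa'<\kappa$. This ring is closed under $D$ and under rotations of $z$.

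For real $c$, put
$$
\Psi_c(z)=G_\gamma(e^{i\pi c}z)=U_{c-\gamma}(z)-U_{c+\gamma}(z).
$$
With $\Psi_c$ we associate the variables
$$
w=e^{i\pi c}z,\qquad \vartheta=\frac{\arg w}{\pi},\qquad u=(1-\gamma)(\gamma^\gamma w)^\kappa .
\tag{4.1}
$$
Then $D=\kappa\,u\,d/du$, and $\vartheta=\pm h$ corresponds to $\arg u=\pm\pi/2$. By Proposition 4.1, the function $U_{c+t}$ is bounded on closed subsectors of
$$
-h-\gamma-t<\vartheta<h+\gamma-t .
\tag{4.2}
$$

**Lemma 4.1.** *Let $P$ be a differential polynomial in $D$ over $\mathcal B_\kappa$. Let $g=\pm(U_s-U_{s'})$, where $s-2\gamma<s'<s$, and suppose that $P[g]=0$. Then*
$$
P[g+\mu\Psi_{s-\gamma}]=0\qquad\text{for all }\mu\in\mathbb C.
$$
*In particular, $\pm(U_{s-2\gamma}-U_{s'})$ is also a solution.*

*Proof.* Take $c=s-\gamma$ and write $s'=c+t$, so that $|t|<\gamma$. Then
$$
g=B\mp\Psi_c,\qquad B=\pm(U_{c-\gamma}-U_{c+t}).
$$
By (4.2), $B$ is bounded on closed subsectors of $-h<\vartheta<h+\eta$, provided $\eta>0$ is small. For small $\eta$ this is a wide sector in the variable $u$, and $e^u\Psi_c$ is tame on it by Property 6.3. The coefficients of $P$ are tame because $|u|$ is a constant multiple of $|z|^\kappa$. Lemma 2.2 and analytic continuation give the result. ∎

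**Theorem 4.1.** *Let $\gamma$ be irrational and $0<\delta\le\gamma$. Then $G_\delta$ is not differentially algebraic over $\mathcal B_\kappa$.*

*Proof.* Suppose that it is. We reach a contradiction in three steps.

*Step 1: we may assume $\delta<\gamma$.* The functions that are differentially algebraic over $\mathcal B_\kappa$ are closed under sums and rotations. For $j\ge1$, the function $G_{j\gamma}=U_{-j\gamma}-U_{j\gamma}$ is a telescoping sum of $j$ rotations of $G_\gamma$. So if $G_\gamma$ is differentially algebraic, then so is $G_{j\gamma}$. Since $\gamma$ is irrational, $j$ can be chosen so that $j\gamma$ is congruent modulo $2$ to a number in $(0,\gamma)$. As $G_{\delta+2}=G_\delta$, the reduction follows. From now on write $G=G_\delta$, with $0<\delta<\gamma$.

*Step 2: we may assume that the coefficients are constant.* Let $P\ne0$ be a differential polynomial in $D$ over $\mathcal B_\kappa$ with $P[G]=0$. Lemma 4.1, with $(s,s')=(\delta,-\delta)$, shows that $U_{-\delta}-U_{\delta-2\gamma}$ is a solution. A second application, with $(s,s')=(-\delta,\delta-2\gamma)$, shows that
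$$
U_{-\delta-2\gamma}(z)-U_{\delta-2\gamma}(z)=G(e^{-2\pi i\gamma}z)
$$
is a solution. The hypothesis of the lemma involves only $s-s'$, so these two moves can be repeated. Hence $G(\omega z)$ is a solution for $\omega=e^{-2\pi ik\gamma}$ and all $k\geq0$.

Fix a point $z_0$ at which some coefficient of $P$ is nonzero. Let $Q\ne0$ be the polynomial obtained by evaluating the coefficients at $z_0$. Since $D$ commutes with dilations,
$$
Q\left(G(\omega z_0),(DG)(\omega z_0),\dots,(D^nG)(\omega z_0)\right)=0
$$
for the above values of $\omega$. These values are dense in the unit circle, and the left side is entire in $\omega$. Therefore $Q[G]=0$.

*Step 3: linearization.* Among the nonzero polynomials $Q\in\mathbb C[Y_0,\dots,Y_n]$ with $Q[G]=0$, choose one of least total degree, and put
$$
q_j=\frac{\partial Q}{\partial Y_j}[G].
$$
By minimality, the $q_j$ are not all zero. Let $c=\delta-\gamma$. By Lemma 4.1, $Q[G+\mu\Psi_c]=0$ for all $\mu$. Differentiating at $\mu=0$ gives
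$$
\sum_{j=0}^n q_j\,D^j\Psi_c=0 .
\tag{4.3}
$$

We examine (4.3) on the ray $\vartheta=0$, in the variables (4.1). We have $G=U_{c+\gamma-2\delta}-U_{c+\gamma}$. By (4.2), $G$ is bounded on closed subsectors of
$$
-h-2(\gamma-\delta)<\vartheta<h .
$$
Since $\delta<\gamma$, this region contains a wide sector in $u$, and the $q_j$ are tame there.

By Proposition 4.1 and Property 6.4, each $q_j$ has, near the ray, an expansion of Gevrey order $\sigma=1/\gamma-1$ in the variable $y=w^{-1/\gamma}$. Note that $|y|^{-1/\sigma}=|w|^\kappa$. If the expansion of $q_j$ is zero, then Property 6.4 gives $q_j=O(e^{-\varepsilon u})$ on the ray for some $\varepsilon>0$. In that case $q_j\equiv0$ by Lemma 2.1. Consequently each nonzero $q_j$ satisfies
$$
q_j\sim A_j\,w^{-m_j/\gamma}\qquad\text{as } w\to+\infty,
$$
with $A_j\ne0$ and $m_j$ a nonnegative integer.

On the other hand, Property 6.3 and Cauchy's estimates give $D^j\Psi_c\sim(-\kappa u)^j\Psi_c$ on the ray. After division by $\Psi_c$, each nonzero term of (4.3) is therefore asymptotic to a nonzero multiple of
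$$
w^{\,j\kappa-m_j/\gamma}.
$$
Since $\kappa\gamma=\gamma/(1-\gamma)$ is irrational, these exponents are pairwise distinct. One term thus dominates all the others, which contradicts (4.3). ∎

## 5. Rational values, classification and independence

When $\gamma=p/q$ is rational, comparing coefficients in (1.1) gives the familiar hypergeometric equation
$$
\prod_{j=0}^{q-1}(D-j)\,U_s=(-e^{i\pi s}z)^q\prod_{j=1}^{p}(\gamma D+j)\,U_s .
\tag{5.1}
$$
Combined with Sections 3 and 4, this settles the question of Section 1.2.

**Theorem 5.1.** *Let $f$ be a stable density of index $\alpha$, restricted to an open interval on which it is positive and real analytic.*

(i) *If $\alpha\ne1$ is rational, or the law is a Cauchy law, then $f$ satisfies a nonzero linear differential equation with polynomial coefficients.*

(ii) *If $\alpha$ is irrational, or $\alpha=1$ and $\beta\ne0$, then $f$ satisfies no algebraic differential equation. The same is true of the distribution function and of the quantile function.*

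*Proof.* Affine changes of variable, including reflection, do not affect either statement.

Statement (i) is known [5, 18], and we recall the reason. The Cauchy density is rational. In the other cases $z^q$ is an integer power of $x$, by (1.2). So (5.1) is a linear equation in $x$ with rational coefficients. Sums of solutions of such equations, and their products with $1/x$, again solve such equations.

For (ii), the case $\alpha=1$ follows from (3.1) and Theorem 3.1. Suppose that $\alpha$ is irrational and that $f=f_{\alpha,\rho}$ is differentially algebraic on an interval in $(0,\infty)$. Then $\rho>0$, since $f$ is positive there. In (1.2), the operator $D$ is a constant multiple of $x\,d/dx$. Hence all the $D^jG_\delta$ lie in a field of finite transcendence degree over $\mathbb C$. They are therefore algebraically dependent, contrary to Theorem 4.1. The last assertion holds because differentiation and inversion preserve differential algebraicity. ∎

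Let $\mathcal K$ be the field of quotients of entire functions of order at most $2$. It contains the rational and elliptic functions, $e^x$, $\Gamma$ and $\zeta$.

**Theorem 5.2.** *For each irrational $\alpha\in(0,2)$, choose an admissible $\rho_\alpha>0$. Consider on $(0,\infty)$ the functions*
$$
f_{\alpha,\rho_\alpha}\quad(\alpha\text{ irrational}),\qquad f_{1,\beta}\quad(0<|\beta|\le1).
$$
*These functions and all their derivatives are algebraically independent over $\mathcal K$.*

*Proof.* Take a finite subfamily and list it in the following order. First come the indices $\alpha<1$, in increasing order. Next come the indices $\alpha>1$, in decreasing order. Last come the laws of index one, in nonincreasing order of $|\beta|$.

If there were a relation, some member $f$ would be differentially algebraic over the ring $\mathcal R$ generated by the entire functions of order at most $2$ and the derivatives of the earlier members. We check in each case that Theorem 3.1 or Theorem 4.1 excludes this.

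(a) Suppose that $f$ has index $\alpha<1$. Then $z=x^{-\alpha}\to\infty$ means $x\to0$, where entire functions of $x$ are bounded. By (1.2), an earlier density of index $\alpha'<\alpha$ continues to the Riemann surface of the logarithm. Its order of growth in $z$ is at most
$$
\frac{\alpha'}{\alpha(1-\alpha')}<\frac1{1-\alpha}=\kappa .
$$
Powers of $x$ also belong to $\mathcal B_\kappa$. So $\mathcal R\subset\mathcal B_\kappa$, and Theorem 4.1 applies.

(b) Suppose that $f$ has index $\alpha>1$. Then $z=x$ and $\kappa=\alpha/(\alpha-1)>2$. The continuations of the densities of index less than one are bounded as $x\to\infty$. A density of index $\alpha'>\alpha$ is entire, of order at most $\alpha'/(\alpha'-1)<\kappa$. Again $\mathcal R\subset\mathcal B_\kappa$.

(c) Suppose that $f=f_{1,\beta}$ with $\beta>0$, and make the change of variable (3.1). Entire functions of finite order belong to $\mathcal A$, and so do the continuations of the densities of index different from one. By Proposition 3.1, a density $f_{1,\beta'}$ with $\beta'<0$ is bounded on left half-strips. A density $f_{1,\beta'}$ with $\beta'>\beta$ satisfies the defining bound of $\mathcal A$ with any $\nu\in(\beta/\beta',1)$. Thus $\mathcal R\subset\mathcal A$, and Theorem 3.1 applies. For $\beta<0$, use the variable $-x$ and continue the earlier members into the lower half of the $x$-plane. ∎

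**Remark 5.1.** Theorem 5.2 concerns relations among values at one point $x$. It is consistent with Zolotarev's duality, which relates the indices $\alpha$ and $1/\alpha$ through the substitution $x\mapsto x^{-\alpha}$. We have not determined the relations among several densities that share one irrational index.

## 6. Appendix: facts from complex analysis

**Property 6.1** (see Levin [7]).

(i) Let $F$ be holomorphic near $\{|u|\ge R,\ \theta_1\le\arg u\le\theta_2\}$, where $\theta_2-\theta_1<\pi$. If $F(u)=O(e^{C|u|})$ on this set and $F$ is bounded on its boundary, then $F$ is bounded on the whole set.

(ii) If $F\not\equiv0$ is holomorphic near $\{\operatorname{Re}u\ge0\}$ and bounded there, then
$$
\int_{-\infty}^{\infty}\frac{\log|F(it)|}{1+t^2}\,dt>-\infty .
$$

**Property 6.2** (see Corless et al. [4]). Every local inverse of $w\mapsto we^w$ can be continued analytically along any path that avoids $0$ and $-1/e$.

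**Property 6.3** (Wright [16]). By the reflection formula for $\Gamma$, the function $G_\gamma(w)/(2\pi i)$ is the Wright function $\sum_{n\ge0}(-w)^n/(n!\,\Gamma(-\gamma n))$. With $u=(1-\gamma)(\gamma^\gamma w)^\kappa$, it equals
$$
A\,u^{1/2}e^{-u}\left(1+O(1/u)\right),\qquad A\neq0,
$$
as $w\to\infty$. This holds uniformly on closed subsectors of $|\arg w|<\min\{3\pi(1-\gamma)/2,\ \pi\}$.

**Property 6.4** (see Balser [1, Chapter 4]). A holomorphic function $q$ on a sector with vertex $y=0$ has an expansion $\sum a_ny^n$ *of Gevrey order* $\sigma>0$ if, on each closed subsector, there are constants $C$ and $M$ with
$$
\Big|q(y)-\sum_{n<N}a_ny^n\Big|\le CM^N(N!)^\sigma|y|^N\qquad\text{for all }N.
$$
Such functions form an algebra that is closed under differentiation. If every $a_n$ is zero, then on each closed subsector $q(y)=O(\exp(-\varepsilon|y|^{-1/\sigma}))$ for some $\varepsilon>0$.
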